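# Prescribed Fingers and Universal Fronts in Laplacian Growth without Surface Tension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Saffman–Taylor problem without surface tension in an infinite channel. A generic solution with finitely many logarithmic singularities is known to tend to a single finger, provided that it never becomes singular. We remove this proviso on a dense set, and show that the conclusion is special to the logarithmic class. Every smooth solution, followed for a finite time, is approximated with all derivatives by a logarithmic solution that stays smooth forever and converges to a finger of any prescribed width and position. Any steady array of fingers may be prescribed instead, and the class has no other limits. In contrast, among *all* solutions that stay smooth forever, a Baire-generic one has no asymptotic shape. In the moving frame its pressure field returns arbitrarily close to that of *every* interface. The proofs construct the flow from the fluid that it leaves behind.

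## 1. Introduction

This paper asks what the past of an interface implies about its future, in Laplacian growth without surface tension in a channel. Saffman and Taylor [1] found steady fingers of every relative width $0<\lambda<1$. Time-dependent solutions with finitely many logarithmic singularities were given in [2,3]. Mineev-Weinstein and Kupervasser [4], and Feigenbaum, Procaccia and Davidovich [5], concluded that a generic solution of this class ends as a single finger *if* it never develops a singularity.

Two questions remained. The first concerns the proviso. Cusps and pinch-off do occur in the class [5,6]. The simple condition that excludes them, positivity of all coefficients, confines the interface to graphs [3,5]. Remote singularities can change the width of a given finger [5,7,8], but this does not tell us whether a general interface can reach a finger at all. Density of the nonsingular solutions was asserted in [7], citing work that to our knowledge has not appeared.

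The second question is whether the conclusion survives outside the class. It is left open in [5], with the remark that infinitely many singularities might prevent a final state. Kupervasser [9] expected a single finger to persist, with only its width drifting.

We answer both questions. Theorem 2 shows that any finite stretch of any smooth solution, overhangs included, is shadowed by a logarithmic solution that is smooth for all time and has a prescribed finger as its limit. Theorem 3 shows that the generic solution that is smooth for all time approaches every shape and settles on none.

Several of our tools have precedents. Generating the ill-posed flow from its terminal state goes back to DiBenedetto and Friedman [10], and the obstacle problem we use is of the type studied by Hedenmalm and Makarov [11]. Ross and Witt Nyström [12] realized arbitrary smooth families of domains as Hele-Shaw flows in a suitable inhomogeneous medium. Averaging over many thin fingers appears in [13], and Runge approximation by quadrature domains in [14]. What we add is an exact realization of such media by thin fjords in a homogeneous channel, with a proof that the interface never becomes singular.

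The paper is arranged as follows. Sect. 2 fixes the setting. Sect. 3 finds all the limits of the logarithmic class. Sect. 4 constructs flows from the residual fluid, and Sect. 5 gives criteria that exclude singularities. Sects. 6 and 7 prove the two main theorems, and Sect. 8 is a discussion.

## 2. Laplacian growth in channel geometry

### A. The mathematical formulation

As in [5], we double the channel $0\le y\le\pi$ by reflection. We work on the cylinder $\mathcal C=\mathbb C/2\pi i\mathbb Z$, with $z=x+iy$, and all configurations are symmetric under $z\to\bar z$.

An *interface* $\Gamma$ is a smooth embedded closed curve that winds once around $\mathcal C$. Its *fluid side* $\Omega$ contains the end $x\to+\infty$. Let $\zeta=\xi+i\eta$, and let $f=\zeta+\beta+O(e^{-\zeta})$, with $\beta$ real, map $H=\{\xi>0\}$ conformally onto $\Omega$. The potential $\phi$, which is minus the pressure, equals $\mathrm{Re}\,f^{-1}$ in $\Omega$ and $0$ in the air.

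The interface moves with normal velocity $|\nabla\phi|$, that is,

$$\mathrm{Re}\,(f_t\overline{f'})=1\quad\text{on }\xi=0.\tag{1}$$

Since $\Delta\phi$ is the measure $|\nabla\phi|\,|dz|$ on $\Gamma$, an equivalent form is

$$\int_t^{t'}\Delta\phi(s)\,ds=\chi_{\Omega(t)\setminus\Omega(t')}.\tag{2}$$

A *smooth solution* is a $C^\infty$ family of such maps obeying (1). It is *global* if it exists for all $t\ge0$. A global solution thus has neither cusps nor self-contacts.

We compare solutions on $[0,T]$ in the $C^\infty$ topology of $f$ on $\{\xi=0\}\times[0,T]$. By (1), $f_t/f'$ is the analytic function with real part $|f'|^{-2}$ on $\xi=0$ that is real at $+\infty$. Time derivatives are therefore controlled by spatial ones, and it suffices to compare the interfaces in $C^\infty$, uniformly in $t$.

### B. Steady patterns

A *pattern* is a symmetric finite union $P$ of open arcs of the $y$-circle, with disjoint closures and with $\lambda=|P|/2\pi\in(0,1)$. The complementary arcs are the *fjords*. Let them have widths $\pi a_j$ and centres $y_j$, and set

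$$F_P(\zeta)=\zeta+\sum_j a_j\ln(1-e^{is_j-\zeta}),\qquad s_j=\frac1\lambda\int_0^{y_j}\chi_P\,dy.\tag{3}$$

We have $\mathrm{Re}\,F_P'\ge1-\frac12\sum a_j=\lambda$, with equality on $\xi=0$. Hence $F_P$ is univalent and $F_P+t/\lambda$ solves (1).

Along $\xi=0$ the coordinate $y$ grows with slope $\lambda$, and it jumps by $\pi a_j$ at $\eta=s_j$, where $x\to-\infty$. So one finger travels in each arc of $P$. Conversely, every symmetric map of the form (3) with $a_j>0$ and $\sum a_j<2$ arises from one pattern. When $P\cap[0,\pi]$ is an interval we have the single Saffman–Taylor finger of width $\lambda$.

A solution *converges to $P$* if $f-t/\lambda\to F_P+\mathrm{const}$, locally uniformly in $H$.

### C. The logarithmic class

These are the solutions

$$f=\beta(t)+\zeta+\sum_{k=1}^n\alpha_k\ln\big(1-e^{\zeta_k(t)-\zeta}\big),\qquad \mathrm{Re}\,\zeta_k<0,\tag{4}$$

with $n\ge1$, constant $\alpha_k\ne0$, and distinct $\zeta_k$. We take $-\pi<\mathrm{Im}\,\zeta_k\le\pi$. With $2\lambda=2-\sum\alpha_k$, the equations of motion are [3,5]

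$$z_k:=f(-\bar\zeta_k,t)=\mathrm{const},\qquad 2\lambda\beta+\sum\alpha_k\zeta_k=2t+\mathrm{const}.\tag{5}$$

## 3. The asymptotics of the logarithmic class

We first list the possible limits, to show that Theorem 2 is exhaustive. The generic case, and the device of summing over clusters, are due to [4,5]. The proof below needs no genericity.

**Theorem 1.** *Every global solution of the form (4) converges to a pattern. The limit is a single finger if no subcollection of the $\alpha_k$ with $0<\mathrm{Im}\,\zeta_k<\pi$ has a positive real sum.*

*Demonstration.* Write $f=\beta+\zeta+\sum c_me^{-m\zeta}$. The area $\frac1{2\pi}\oint x\,dy=\beta-\frac12\sum mc_m^2$ grows at unit rate, so $\beta\to\infty$. With $p_k=e^{\zeta_k}$, Eq. (5) reads

$$z_k=\beta-\bar\zeta_k+\sum_l\alpha_l\ln(1-p_l\bar p_k).\tag{6}$$

This forces $\mathrm{Re}\,\zeta_k\to0$. By univalence and symmetry, $f$ preserves the walls and the open strips between them. As $z_k$ is fixed, $\zeta_k$ stays on its wall or in its strip. The $\zeta_k$ are thus bounded, and (5) gives $\lambda>0$.

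Take times $t\to\infty$ along which all $p_k$ converge. Group the indices into clusters $I$ with a common limit $e^{is_I}$, and put $a_I=\sum_{k\in I}\alpha_k$. We claim that $a_I>0$.

The numbers $\delta_{kl}=|1-p_l\bar p_k|$ obey the triangle inequality, because $|p-q|\le|1-p\bar q|$ in the unit disc. For $r>0$, write $k\sim_r l$ if a chain of one or more links in $I$, each with $\delta<e^{-r}$, joins $k$ to $l$. This relation is symmetric and transitive. It holds if $\delta_{kl}<e^{-r}$, and it implies $\delta_{kl}<(n+1)e^{-r}$. Hence (6) gives, for $k\in I$,

$$\beta=\int_0^\infty b_k(r)\,dr+O(1),\qquad b_k(r)=\sum_{l\sim_r k}\alpha_l .$$

Multiplying by $\bar\alpha_k$ and summing over $I$,

$$\bar a_I\beta=\int_0^\infty\sum_{\text{classes}}\Big|\sum_{l\in\text{class}}\alpha_l\Big|^2dr+O(1).$$

The class sums take finitely many values, so the integrand is at least $c\,|b_k(r)|$ for some $c>0$. The integral is therefore real and at least $c\beta-O(1)$. This proves the claim.

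Along these times $f-\beta$ thus tends to some $F_P$, with fjord widths $\pi a_I$. Consider a cluster whose limit is off the walls. Multiply (6) by $\bar\alpha_k$, sum over $I$, and take imaginary parts. The terms with $l\in I$ make up a Hermitian form and drop out. In the limit,

$$\frac1{a_I}\,\mathrm{Im}\sum_{k\in I}\bar\alpha_kz_k=s_I+\sum_{I'\ne I}a_{I'}\arg\big(1-e^{i(s_{I'}-s_I)}\big).$$

The right side is the centre of the fjord. So $P$, and with it each $s_I$, is determined by the partition into clusters and by which clusters lie on which wall.

There are finitely many such choices, and the limit set of the bounded curve $(\zeta_k(t))$ is connected. Hence the $\zeta_k$ converge, and by (5) so does $\beta-t/\lambda$. Under the stated condition, fjords can occur only on the walls. ∎

## 4. Flows determined by the residual fluid

Suppose that the air eventually invades a set $A$. By (2), the function $u=\int_t^\infty\phi\,ds$ should obey $\Delta u=\chi_A\chi_{\{u>0\}}$. We use this in reverse: we choose $A$ and solve for $u$.

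### A. The obstacle problem

Let $\langle\cdot\rangle$ denote the average over $y$. Let $\mathcal D_\ell$ be the set of symmetric densities $0\le\rho\le1$ with $\int_x^{x+\ell}\langle\rho\rangle\ge1$ for all $x$, with the weak-* topology. Put

$$\tau(x)=\int_0^x\langle\rho\rangle,\qquad v(x)=\int_{-\infty}^x(\tau-t)_+ .$$

A point $X$ with $\tau(X)=t$ marks the position of the front. To *centre* the state $(\rho,t)$ is to translate it so that $X=0$, resetting the clock to $t=0$.

**Lemma 1.** *For $\rho\in\mathcal D_\ell$ and $t\in\mathbb R$ there is a unique $u=u[\rho,t]\ge0$, in $W^{2,p}_{\rm loc}$ for all $p<\infty$, such that*

$$\Delta u=\rho\,\chi_{\{u>0\}},\qquad u-v\ \text{is bounded}.\tag{7}$$

*It has the following properties.*

*(a) $|u-v|+|\nabla(u-v)|$ is bounded by an absolute constant.*

*(b) $u$ is nonincreasing in $t$, and is continuous in $(\rho,t)$ with values in $C^1_{\rm loc}$.*

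*(c) $\max_yu$ is nondecreasing in $x$, both $u$ and $\nabla u$ tend to $0$ as $x\to-\infty$, and $\{u>0\}$ is connected.*

*Demonstration.* Let $u,\tilde u$ be solutions for the same $\rho$, with $u-\tilde u$ bounded above. Then $(u-\tilde u)_+$ is bounded and subharmonic on $\mathcal C$, hence constant. A positive constant would give $\langle u\rangle''=\langle\rho\rangle$ everywhere, and $u$ would be unbounded on the left. So $u\le\tilde u$. This gives uniqueness and monotonicity in $t$.

For existence, let $G=-\frac1{2\pi}\sum_{m\ge1}m^{-1}e^{-m|x|}\cos my$ and $W=v+G*(\rho\chi_{x>X})$. Then $\Delta W=\rho\chi_{x>X}$ and $|W-v|\le\|G\|_1$. Solve the obstacle problem on $|x-X|<R$ with boundary values $W+\|G\|_1$.

The solution lies below the supersolution $W+\|G\|_1$. It lies above $W-\|G\|_1$: trivially for $x\le X$, and by the minimum principle for $x>X$. Its Laplacian is between $0$ and $1$, so elliptic estimates let us send $R\to\infty$ and give (a).

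Equation (7) passes to the limit, since it holds where the limit is positive and $\Delta u=0$ a.e. on $\{u=0\}$. The same compactness, together with uniqueness, gives continuity.

For (c), $u$ is subharmonic and bounded on the left, so $\max_yu$ is nondecreasing. Also $\langle u\rangle$ is convex, so $\int_{x<0}\Delta u<\infty$. Any limit of translates towards $-\infty$ is therefore bounded and harmonic, hence constant. A positive constant would contradict $\rho\in\mathcal D_\ell$. Finally, by the maximum principle every component of $\{u>0\}$ reaches $x=+\infty$, where $u>0$. ∎

### B. Facts about free boundaries

We use the following results on nonnegative solutions of $\Delta u=\chi_{\{u>0\}}$ in a plane disc. The free boundary is $\partial\{u>0\}$.

**(F1)** If $z_0$ is in the closure of $\{u>0\}$, then $\sup_{B_R(z_0)}u\ge R^2/4$ for every $B_R(z_0)$ in the disc [15].

**(F2)** A free boundary point is *regular* if $\{u=0\}$ has positive upper density there, and *singular* otherwise. Near a regular point, $\{u>0\}$ is one side of an analytic arc [15,16].

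**(F3)** Let solutions $u_n$ converge uniformly to $u$. For large $n$, they vanish near any given interior point of $\{u=0\}$. Near a regular point of $u$, their free boundaries are single arcs of regular points, which converge in $C^\infty$ [15,16].

**(F4)** At a singular point $z_0$ we have $\nabla u=\nabla p(z-z_0)+o(|z-z_0|)$, with $p\ne0$ a nonnegative quadratic form [15]. If $p$ is degenerate, then $u=p(z-z_0)+O(|z-z_0|^{2+2\gamma})$ for some $\gamma>0$ [17]. In either case $\{u>0\}$ contains a $C^{1,\gamma}$ domain with $z_0$ on its boundary.

### C. From the obstacle problem to smooth solutions

**Lemma 2.** *Let $\{u[\rho,t]>0\}$ be the fluid side of an interface $\Gamma$. Let $\rho_n\to\rho$ in $\mathcal D_\ell$ and $t_n\to t$, with $\rho_n=1$ on a fixed neighbourhood of $\Gamma$. Then for large $n$, $\{u[\rho_n,t_n]>0\}$ is the fluid side of an analytic interface, and these interfaces converge to $\Gamma$ in $C^\infty$.*

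*Demonstration.* Near $\Gamma$ this is (F3). By (F3) the solutions also vanish on a closed curve just on the air side of $\Gamma$, and hence everywhere to its left. On the rest of the fluid side they are positive by Lemma 1(a,b). ∎

By compactness, the conclusion is uniform for $t$ in a compact interval on which the hypotheses hold.

Suppose that $\{u>0\}$ is the fluid side of an interface at two times $t<t'$. The function $u(t)-u(t')$ is nonnegative and subharmonic. It is harmonic in $\Omega(t')$, vanishes outside $\Omega(t)$, and equals $(t'-t)x+O(1)$ on the right. Therefore

$$\phi(t')\le\frac{u(t)-u(t')}{t'-t}\le\phi(t).\tag{8}$$

Call a symmetric open set $A$ with smooth boundary *tame*, with constants $(\ell,r)$, if:

- $\chi_A\in\mathcal D_\ell$;
- every point of $\partial A$ is touched by a disc of radius $r$ in $A$ and by one in $K=\mathcal C\setminus A$;
- every component of $K$ is unbounded to the right.

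For tame $A$, the function $u=u[\chi_A,t]$ is positive on $K$. Indeed, it is harmonic inside $K$ and positive far to the right. At a zero on $\partial K$ its gradient would vanish, contrary to Hopf's lemma.

The free boundary thus lies in $A$, where (F1)–(F4) apply. We call the state $(A,t)$ *regular* if all its free boundary points are regular.

**Lemma 3.** *Let $A$ be tame and let $(A,t)$ be regular for $0\le t\le T$. If $\{u(0)>0\}$ is the fluid side of an interface, then the sets $\{u(t)>0\}$ form a smooth solution on $[0,T]$.*

*Demonstration.* By Lemma 1 the free boundaries stay in a compact set. By (F3) they are finite unions of closed curves, varying continuously in $C^\infty$. So each is a single interface.

Then $\phi$ is continuous in $t$, and (8) gives $\partial_tu=-\phi$. Taking Laplacians gives (2), since $\Omega(t)\setminus\Omega(t')\subset A$.

Write the interface locally as a graph of height $h$ over a coordinate $s$. Equation (2) says that the increment of $h$ is the time integral of $|\nabla\phi|(1+h_s^2)^{1/2}$. So $h$ is $C^1$ in time with values in $C^\infty$, and (1) holds. Higher time derivatives follow from the formula for $f_t/f'$. ∎

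## 5. Absence of finite-time singularities

### A. Monotone sets

The first criterion adapts the directional monotonicity method for the obstacle problem [15].

**Lemma 4.** *Let $A$ be tame and $u=u[\chi_A,t]$.*

*(i) If $\chi_A$ is nonincreasing in $x$, then $(A,t)$ is regular.*

*(ii) Let $z=g(\zeta)$ be a conformal chart on the annulus $\xi_0\le\xi\le\xi_1$. Put $J=|g'|^2$, and take $M>\sup J_\xi/J$. Suppose that in this chart $\chi_A$ is nonincreasing in $\xi$, that $u=0$ on $\xi=\xi_0$, and that $u_\xi-Mu\ge0$ on $\xi=\xi_1$. Then all free boundary points inside the annulus are regular. One may take $\xi_0=-\infty$ if $g=\zeta+\mathrm{const}+O(e^\zeta)$ there.*

*Demonstration.* In case (i) let $w=u_x$. In $\{u>0\}$ we have $\Delta w=\partial_x\chi_A\le0$. Also $w$ vanishes on the free boundary and at $-\infty$, and is positive far to the right. So $w>0$ in the connected set $\{u>0\}$.

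In case (ii) let $w=u_\xi-Mu$. In $\{u>0\}$,

$$\Delta_\zeta w=(J_\xi-MJ)\chi_A+J\,\partial_\xi\chi_A\le0,$$

with strict inequality in $A$. The minimum principle gives $w\ge0$ in the annulus, and $w>0$ in $A\cap\{u>0\}$.

Now let $z_0$ be singular. In both cases (F4) shows that $w$ is a linear function of $z-z_0$ plus $o(|z-z_0|)$. Since $w\ge0$ in a full neighbourhood, the linear part vanishes. This contradicts Hopf's lemma in the $C^{1,\gamma}$ domain of (F4). ∎

### B. Thin films

Far behind the front, only a thin film of fluid separates the interface from $K$. Such a film cannot be singular.

**Lemma 5.** *For each $r$ there is an $\epsilon>0$ with the following property. If $A$ is tame with radius $r$, and $u[\chi_A,t]\le\epsilon$ on the unit disc about a free boundary point, then that point is regular.*

*Demonstration.* Otherwise there are $A_n$, $u_n$ and singular points $z_n$, with $u_n\le\epsilon_n\to0$ on $B_1(z_n)$.

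*Choice of scale.* Put $\Theta_n(R)=R^{-2}\sup_{B_R(z_n)}u_n$ and $d_n=\mathrm{dist}(z_n,K_n)$. By (F1), $\Theta_n\ge1/4$ on $(0,d_n]$, whereas $\Theta_n(\epsilon_n^{1/4})\to0$. Let $R_n$ minimize $\Theta_n$ on $(0,\epsilon_n^{1/4}]$, and let $\sigma_n=\Theta_n(R_n)\to0$. Then $d_n\le2\sqrt{\sigma_n}R_n$.

Define $V_n(z)=u_n(z_n+R_nz)/(\sigma_nR_n^2)$, and rescale $A_n$ and $K_n$ likewise. In $B_1$,

$$V_n\le1,\qquad \sup_{B_R}V_n\ge R^2\ \ (R\le1),\qquad \Delta V_n=\sigma_n^{-1}\chi_{A_n}\chi_{\{V_n>0\}}.$$

After rotations, $K_n$ tends to $\{x\ge0\}$ in $C^1$, and the curvature of its boundary tends to zero. Let $d$ be the signed distance to $\partial K_n$, positive in $K_n$.

*A Lipschitz bound.* Take a disc $B_{1/8}(q)\subset A_n$ tangent to $\partial K_n$ at a point of $B_{1/4}$. Define a radial $C^1$ function $U$ of $s=|z-q|$ by

$$U=0\ \ (s\le s_0),\qquad \Delta U=\sigma_n^{-1}\ \ (s_0<s<\tfrac18),\qquad sU'=1/\ln2\ \ (s\ge\tfrac18).$$

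Here $s_0^2=1/64-2\sigma_n/\ln2$. Since $U\ge1$ at $s=1/4$, comparison gives $V_n\le U$ in $B_{1/4}(q)$. Hence

$$V_n\le C(d+C\sigma_n)_+\quad\text{in }B_{1/10}.$$

Apply interior gradient estimates on discs of radius comparable to $\max(d,\sigma_n)$. They give $|\nabla V_n|\le\Lambda$ in $B_{1/20}$, with $\Lambda$ independent of $n$.

A subsequence converges to a function $V\ge0$ that vanishes for $x\le0$ and is harmonic for $x>0$. It is not identically zero, by the lower bound on $\sup V_n$. By reflection and Hopf's lemma there are $b,\kappa>0$ such that $\partial_eV\ge2\kappa$ on $\{0<x\le2b,\ |y|\le2b\}$, for all unit vectors $e$ within $45^\circ$ of the $x$-axis.

*A cone of monotonicity.* Put $\mu=2\Lambda/b^2$, and fix $\delta<b$ with $9\mu\delta^2\le\min(\Lambda,\kappa)$. For $|y_1|<b$ consider

$$\Psi=\partial_eV_n+\mu\big[(y-y_1)^2-2d_+^2-2\sigma_nV_n\big]$$

on $\{V_n>0\}\cap\{|x|<\delta,\ |y-y_1|<b\}$. For large $n$ we have $\partial_e\chi_{A_n}\le0$ and $\Delta d_+^2\ge\chi_{K_n}$ there. So $\Psi$ is superharmonic. Also $2d_+^2+2\sigma_nV_n\le9\delta^2$. We check the boundary:

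- On the free boundary, $\Psi=\mu(y-y_1)^2\ge0$.
- On $x=\delta$, $\Psi\ge\kappa-9\mu\delta^2\ge0$.
- On $|y-y_1|=b$, $\Psi\ge-\Lambda+2\Lambda-9\mu\delta^2\ge0$.
- Near $x=-\delta$, $V_n$ vanishes.

Thus $\Psi\ge0$. Evaluating at $y=y_1$ gives $\partial_eV_n\ge0$ near the origin, for all these $e$. Since $V_n(0)=0$, $V_n$ vanishes in a cone with vertex at the origin. By (F2) the point is regular, a contradiction. ∎

### C. Persistence of regularity

**Lemma 6.** *Let $A_n$ be tame with common constants, let $\chi_{A_n}\to\chi_A$ in $L^1_{\rm loc}$ with $A$ tame, and let $t_n\to t$. If $(A,t)$ is regular, then so is $(A_n,t_n)$ for large $n$.*

*Demonstration.* Choose $x_1$ so that $u<\epsilon$ on the circle $x=x_1$, with $\epsilon$ as in Lemma 5. By Lemma 1(b,c), $u_n<\epsilon$ on all of $\{x\le x_1\}$ for large $n$. So free boundary points with $x\le x_1-1$ are regular.

The remaining ones lie in a fixed compact set, by Lemma 1(a). A limit of singular points among them is a zero of $u$, and so lies in $A$. By the disc condition, a fixed neighbourhood of it lies in $A_n$ for large $n$. This contradicts (F3). ∎

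Lemma 6 allows us to join sets that are far apart. A uniformly tame sequence is eventually regular throughout a range of times, provided that every sequence of centred states from that range has a subsequence with a regular limit.

## 6. The emergence of a prescribed finger

We can now prove the first main result.

**Theorem 2.** *Let $f$ be a smooth solution on $[0,T']$, let $T<T'$, and let $P$ be any pattern. Every $C^\infty$ neighbourhood of $f$ on $[0,T]$ contains a global solution of the logarithmic class (4) that converges to $P$. All its $\alpha_k$ may be taken non-real.*

*Demonstration.* We build $A$ in stages. Thin fjords first flatten the front. They are then merged and reshaped into $P$, and finally made logarithmic.

### A. An inhomogeneous medium that flattens the front

Fix $T<T_1<T'$ and put $g=f(\cdot,T_1)$. By (2), $\int_{T_1}^{T'}\phi\,ds$ solves the classical obstacle problem near $\Gamma(T_1)$. This curve is therefore analytic, and $g$ extends univalently to $\xi\ge\xi_0$ for some $\xi_0<0$.

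With $J=|g'|^2$ we have $|\partial_\xi\ln J|\le Ce^{-\xi}$. Put

$$m(\xi)=c\exp(Ce^{-\xi}),\qquad\theta=m/J.$$

Then $\theta$ is nonincreasing in $\xi$ and tends to $c$. We take $c$ so small that $\theta\le1/2$.

Let $\rho_0=1$ on the air side of $\Gamma(T_1)$, and let $\rho_0\circ g=\theta$ on its fluid side. For $t\ge T_1$, define $\xi(t)$ by $\int_0^{\xi(t)}m=t-T_1$, and set

$$u^0(t)\circ g=\int_{\xi(t)}^{\xi}(\xi-\xi')\,m(\xi')\,d\xi'\quad\text{for }\xi>\xi(t),\tag{9}$$

with $u^0=0$ elsewhere. For $t<T_1$ set $u^0(t)=u^0(T_1)+\int_t^{T_1}\phi\,ds$.

In both cases $\Delta u^0=\rho_0\chi_{\{u^0>0\}}$. On the right, $u^0=\frac c2x^2+(\mathrm{const}-t)x+O(1)$. So $u^0(t)=u[\rho_0,t]$ after a suitable choice of the origin of $x$. This flow coincides with $f$ up to time $T_1$, and afterwards its fronts are the curves $\xi=\mathrm{const}$.

### B. Replacing the medium by thin fjords

The *comb of order $N$* for a function $\theta$ in a chart is the union of the $2N$ channels

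$$\Big|\eta-\frac{j\pi}N\Big|<\frac{\pi}{2N}\,\theta\Big(\xi,\frac{j\pi}N\Big),\qquad j=1,\dots,2N.\tag{10}$$

Let $A_N$ be the air side of $\Gamma(T_1)$ together with this comb in $\xi\ge0$. Round the corners within $0\le\xi<1/N$, keeping $\chi_{A_N}$ nonincreasing in $\xi$.

Each $A_N$ is tame, with $\ell$ independent of $N$, and $\chi_{A_N}\to\rho_0$ weakly. Far to the right, the channels converge exponentially to the straight channels $\mathbb R\times P_N$ of a pattern $P_N$. By Lemma 2, the interfaces of $A_N$ converge to those of $f$, uniformly on $[0,T]$.

We claim that for large $N$ the state $(A_N,t)$ is regular for *all* $t\ge0$. If not, take irregular states with $N\to\infty$ and $t_N\to t\in[0,\infty]$. Fix $M>0$ with $M>\sup J_\xi/J$.

If $t<T_1$, Lemma 2 gives a contradiction.

If $T_1\le t<\infty$, take $\xi_1=\xi(t)+1/(2M)$. By the convexity of (9), $u^0_\xi-Mu^0\ge\frac12u^0_\xi>0$ on $\xi=\xi_1$. By Lemma 1, for large $N$ we have $\partial_\xi u_N-Mu_N>0$ on that curve, and $u_N>0$ on and beyond it. By (F3), $u_N$ vanishes on $\xi=\xi_0$, and hence to its left. Lemma 4(ii) shows that the state is regular.

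If $t=\infty$, the centred densities converge weakly to the constant $c$. The centred solutions then converge to $\frac c2x_+^2$, and the chart becomes a translation. The same argument applies with $\xi_1$ at distance $1/(2M)$ ahead of the front. Here $u_N=0$ on $\xi=\xi_0$ because $u_N(t_N)\le u_N(T_1)$.

This proves the claim. We now fix a large $N$.

### C. Merging and reshaping the fjords

The pattern $P_N$ has arcs on both walls and between them. So we can choose a pattern $P'$, with closure in $P_N$, that has as many arcs as $P$ and contains the same walls. Moving endpoints linearly gives a path of patterns $P(s)$ from $P(0)=P'$ to $P(1)=P$.

Choose a tame set $E$, with $\chi_E$ nonincreasing in $x$, whose cross-section is $P_N$ for $x\le0$ and $P'$ for $x\ge1$. Let $\psi$ be a smooth step rising from $0$ to $1$ on $[0,1]$. For large $L$, define $A^L$ as follows:

- for $x\le L$ it is $A_N$;
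- on $[L,L+1]$ its channels pass, by an exponentially small change, into $\mathbb R\times P_N$;
- on $[L+1,3L]$ it is the translate $E+2L$;
- for $x\ge3L$ its cross-section is $P(\psi(x/L-3))$.

These sets are connected and uniformly tame. As $L\to\infty$, any sequence of centred states with $t\ge0$ has a subsequence converging to one of three things: a state of $A_N$ with $t\ge0$, a state of $E$, or a state of a straight set $\mathbb R\times P''$.

All three are regular, by subsection B and Lemma 4(i). By Lemmas 6, 2 and 3, for large $L$ the set $A^L$ generates a global solution that is as close as we wish to that of $A_N$ on $[0,T]$. We fix such an $L$.

### D. Making the fjords logarithmic

Since $A^L$ is connected and reaches both ends, each component $K_j$ of its complement is simply connected and ends in exactly one half-strip. Let that half-strip have width $\pi a$.

Let $\Phi$ map the unit disc onto the interior of $K_j$, with $\Phi(1)=+\infty$. Schwarz reflection of $e^{-\Phi/a}$ at $\omega=1$ shows that

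$$\Phi(\omega)=-a\ln(1-\omega)+h(\omega),$$

with $h$ analytic in the disc and smooth on its closure. Approximate $h$ in $C^2$ of the closed disc by

$$\tilde h=\mathrm{const}+\sum_k\gamma_k\ln(1-\omega/\omega_k),\qquad|\omega_k|>1,\quad\tilde h(1)=h(1),\quad\sum\gamma_k=a.$$

To do so, dilate $h$ slightly and replace the Cauchy integral for its derivative by a Riemann sum. Then adjust $\sum\gamma_k$ by one term with a very large $\omega_k$. A term with real $\gamma_k$ can be split into two nearby terms with coefficients $\gamma_k/2\pm i\epsilon$, so all $\gamma_k$ may be taken non-real. We make these choices symmetrically under reflection.

Put $\tilde\Phi=-a\ln(1-\omega)+\tilde h$. The derivatives of $\Phi^{-1}$ are bounded on $K_j$. So $\tilde\Phi\circ\Phi^{-1}$ is uniformly $C^2$-close to the identity, and it tends to the identity exponentially as $x\to+\infty$. It is therefore injective, and the images $\tilde K_j$ are disjoint.

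Let $\tilde A$ be the complement of the $\tilde K_j$. As the approximation improves, the sets $\tilde A$ are uniformly tame. Their centred states with $t\ge0$ accumulate only at states of $A^L$ with $t\ge0$ or at states of $\mathbb R\times P$. By Lemmas 6, 2 and 3, a good enough $\tilde A$ generates a global solution $\tilde f$ in the prescribed neighbourhood of $f$.

We show that $\tilde f$ has the form (4). In $\tilde K_j$ define the multivalued function $S_j$ by $S_j(\tilde\Phi(\omega))=\overline{\tilde\Phi(1/\bar\omega)}$. Then

$$S_j'\,\tilde\Phi'=\frac{a}{1-\omega}+\sum_k\frac{\bar\gamma_k}{\omega-1/\bar\omega_k}.$$

So $S_j'$ is single-valued, with simple poles of residue $\bar\gamma_k$. Near each point of $\partial\tilde K_j$, a branch of $S_j$ equals $\bar z$ on the boundary. Put

$$S=\bar z-4\partial_zu\ \text{ in }\tilde A\cap\Omega(t),\qquad S=S_j-4\partial_zu\ \text{ in }\tilde K_j.$$

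By (7) both expressions are locally analytic away from those poles. By Morera's theorem they continue each other. Hence $S'$ is meromorphic in $\Omega(t)$, with the same poles and residues at all times.

Far to the right, the local branches of $S$ are $O(x)$ by Lemma 1(a), and so $S'=O(x)$. Being analytic in $e^{-z}$, $S'$ is then bounded there.

On the interface $\nabla u=0$, so $S=\bar z$. By reflection symmetry this says that $S(\tilde f(\zeta))=\tilde f(-\zeta)$ on $\xi=0$. Thus

$$\tilde f'(-\zeta)=-S'(\tilde f(\zeta))\,\tilde f'(\zeta).$$

This continues $\tilde f'$ to a rational function of $e^\zeta$ that is bounded at both ends of the cylinder. Its poles are simple, with residues $\bar\gamma_k$. Integrating, we obtain (4) with $\alpha_k=\bar\gamma_k$.

### E. The limit

Let $\phi_P$ be the potential of the steady solution (3), and put

$$u_P=\lambda\int_{-\infty}^x\phi_P(x',y)\,dx'.$$

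The integral converges, since $\phi_P$ decays exponentially in the fjords. On the fingers, $\Delta\phi_P$ is the measure $d\eta=dy/\lambda$. Hence $u_P$ solves (7) for $\rho=\chi_{\mathbb R\times P}$ and $t=0$.

As $t\to\infty$, the centred states of $\tilde A$ converge to this state. By Lemma 1(b) and (F3), the centred interfaces converge locally in $C^\infty$ to the fingers of $F_P$. By Theorem 1, $\tilde f$ converges to some pattern, and Carathéodory's kernel theorem identifies it as $P$. ∎

**Corollary.** *For every interface and every $0<\lambda<1$, there are arbitrarily $C^\infty$-close initial data of the form (4) whose solution is global and converges to the centred single finger of width $\lambda$.*

Indeed, truncating the Fourier series of the map gives a nearby interface for which $f-\zeta$ is a polynomial in $e^{-\zeta}$. For such data (1) reduces to ordinary differential equations and has a smooth solution for a short time [18]. Theorem 2 then applies.

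Theorem 2 also produces limits with several fingers in which every $\mathrm{Im}\,\alpha_k\ne0$. The genericity in Observation 2 of [5] must therefore restrict the partial sums of the $\alpha_k$, as in [4] and Theorem 1.

## 7. Generic solutions: the absence of asymptotics

Let $\mathcal M$ be the space of all global solutions, with $C^\infty$ convergence on bounded time intervals. Analyticity in $H$, symmetry and Eq. (1) are closed conditions in a Fréchet space. Embeddedness on each $[0,n]$ is an open condition. So $\mathcal M$ is completely metrizable, and Baire's theorem applies to it.

We compare interfaces through their pressure fields, up to translation:

$$d(\Gamma,\Gamma')=\inf_X\ \sup_{z\in\mathcal C}|\phi_\Gamma(z+X)-\phi_{\Gamma'}(z)|.$$

Convergence in $d$ implies locally uniform convergence of the maps $f-\beta$ in $H$. Call a global solution *universal* if

$$\liminf_{t\to\infty}d(\Gamma(t),\Gamma_*)=0\quad\text{for every interface }\Gamma_*.$$

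**Theorem 3.** *The universal solutions contain a dense $G_\delta$ subset of $\mathcal M$. In particular, the solutions that converge to a pattern form a meagre set, although those converging to any one pattern are dense.*

*Demonstration.* Let $\mathcal U(\Gamma_*,n)$ be the set of solutions with $d(\Gamma(t),\Gamma_*)<1/n$ at some time $t>n$. It is open. It suffices to prove that it is dense, since we may then intersect over $n$ and over a countable $C^\infty$-dense family of interfaces.

### A. A medium that steers a flat front to $\Gamma_*$

Let $g=\zeta+\mathrm{const}+O(e^\zeta)$ map $\{\xi<0\}$ conformally onto the *air* side of $\Gamma_*$, and put $J=|g'|^2$. Let $\Gamma^\nu$ be the image of $\xi=\nu$, and let $\phi^\nu$ be its potential. Let $\kappa(\nu,\eta)>0$ be the value of $\partial_\xi(\phi^\nu\circ g)$ on the fluid side of $\xi=\nu$.

The translated curve $\Gamma^\nu-\nu$ depends smoothly on $e^\nu\in[0,1]$, and is straight at $e^\nu=0$. Hence $\kappa/J\to1$ as $\xi\to-\infty$, and $|\partial_\xi\ln(\kappa/J)|\le Ce^\xi$. Put

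$$m(\xi)=c\exp(-Ce^\xi),\qquad\theta=m\kappa/J.$$

Again $\theta$ is nonincreasing in $\xi$. Let $\rho_*\circ g=\theta$ on the air side of $\Gamma_*$, and $\rho_*=c|\nabla\phi_*|^2$ on its fluid side, where $\phi_*$ is the potential of $\Gamma_*$. Take $c$ so small that $\rho_*\le1/2$. The functions

$$u^\nu=\frac c2\phi_*^2+\int_\nu^0m(s)\,\phi^s\,ds\qquad(\nu<0)$$

solve (7) for $\rho_*$, at times $t(\nu)$ with $dt=m\,d\nu$. Their interfaces are the curves $\Gamma^\nu$. Fix $\nu_0<\nu_1<0$ with $d(\Gamma^{\nu_0},\Gamma_*)<1/(2n)$.

### B. Its realization by fjords

Let $Z_N$ be the union of two combs (10) for $\rho_*$. One lies in the chart $g$, on $\xi<-1/N$. The other lies in the chart of the fluid side, on $\xi>1/N$. Round off the ends of the channels, keeping the first comb monotone in $\xi$.

The complement of $Z_N$ is connected through a collar of $\Gamma_*$, so $Z_N$ is tame. We have $\chi_{Z_N}\to\rho_*$ weakly, with a common $\ell$. Far to the left, $Z_N$ converges exponentially to the straight channels of a pattern $Q_N$.

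For large $N$, the state $(Z_N,t)$ is regular for all $t\le t(\nu_1)$. To see this, argue as in Sect. 6B, with irregular states at times $t_N$.

Suppose first that $t_N\to t(\nu)$. In the chart, $u^\nu$ has zero Cauchy data on $\xi=\nu$, and $u^\nu_{\xi\xi}=m\kappa>0$ there. So $u^\nu_\xi-Mu^\nu>0$ on $\xi=\xi_1:=\nu+\delta<0$ for small $\delta$. This inequality passes to $u_N$, as does positivity on and beyond that curve. Lemma 4(ii) with $\xi_0=-\infty$ gives regularity.

If instead $t_N\to-\infty$, the centred solutions converge to $\frac c2x_+^2$, and the same argument applies.

### C. Attaching it to a given solution

Let $f\in\mathcal M$, a time $T$, and a neighbourhood of $f$ on $[0,T]$ be given. For each large $N$, Sects. 6A–C provide a tame set $A$ that ends in $\mathbb R\times Q_N$. It is regular for all $t\ge0$, and its solution lies in that neighbourhood.

Let $Y_L$ equal $A$ for $x\le2L$ and $Z_N+3L$ for $x\ge2L+1$, with an exponentially small interpolation in between. For fixed $N$ these sets are uniformly tame.

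Consider the times from $0$ until the front reaches the position corresponding to $t(\nu_1)$ in $Z_N+3L$. As $L\to\infty$, the centred states from this range accumulate only at states of $A$ with $t\ge0$, at straight states, or at states of $Z_N$ with $t\le t(\nu_1)$. All of these are regular. By Lemmas 6, 2 and 3, for large $L$ the set $Y_L$ generates a smooth solution over this range, and that solution lies in the given neighbourhood.

Let $N\to\infty$, with $L=L(N)$ large enough. Translate by $-3L$ and reset the clock accordingly. The densities then converge weakly to $\rho_*$, so the solutions of (7) converge to $u[\rho_*,t]$. Apply (8) to both flows on either side of $t_0=t(\nu_0)$. For small $h>0$, the potentials $\phi_N$ and the potential $\phi$ of the limit flow satisfy

$$\phi(t_0+h)-o(1)\le\phi_N(t_0)\le\phi(t_0-h)+o(1),$$

locally uniformly. Letting $h\to0$ gives $\phi_N(t_0)\to\phi^{\nu_0}$ locally uniformly. The maximum principle on the two ends of the cylinder makes the convergence uniform.

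We have thus found a smooth solution in the given neighbourhood with $d(\Gamma(t_*),\Gamma_*)<1/n$, at a time $t_*>\max(n,T)$ interior to its interval of existence. By Theorem 2 it is approximated on $[0,t_*]$ by global solutions. These belong to $\mathcal U(\Gamma_*,n)$, which is therefore dense.

Finally, a universal solution cannot converge to a pattern, and the density statement is Theorem 2. ∎

## 8. Discussion

The single-finger theorem of [4,5] was conditional on the absence of singularities and was confined to the class (4). We have shown that its hypothesis holds on a dense set of data, for every width separately. The approximation is valid over any finite history, and not only at the initial instant. Theorems 1 and 2 together identify the limits of the class as exactly the steady patterns, each with a dense basin.

It follows that no observation of finite duration and finite accuracy, in any number of derivatives, restricts the final width or the final number of fingers. In particular no such observation can favour $\lambda=1/2$, as proposed in [7].

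Theorem 3 settles the question raised in [5] about solutions beyond finite sums of logarithms. The emergence of one finger is generic among the nonsingular solutions with a fixed number of logarithms, but it is exceptional among all nonsingular solutions. The failure is also stronger than the drift of the width expected in [9]. The generic front becomes nearly flat again, forms any number of fingers, and approaches every overhanging shape, each at arbitrarily late times.

These results have limitations. We give no bound on the number of logarithms needed in Theorem 2. The recurrence in Theorem 3 concerns the pressure field, and the interface itself retains thin fjords that this field hardly detects. Genericity refers to global solutions, and says nothing about how likely a cusp is for given initial data. Finally, our constructions use arbitrarily thin fjords, and we make no claim about positive surface tension.
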